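\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsthm,amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\Bu}{\boldsymbol{u}}
\newcommand{\Bv}{\boldsymbol{v}}
\newcommand{\Bw}{\boldsymbol{w}}
\newcommand{\Be}{\boldsymbol{e}}
\newcommand{\Bf}{\boldsymbol{f}}
\newcommand{\BN}{\boldsymbol{N}}
\newcommand{\BU}{\boldsymbol{U}}
\newcommand{\Bphi}{\boldsymbol{\varphi}}

\begin{document}

\title[Failure of the energy equality]
{Failure of the energy equality for the steady Navier-Stokes equations in dimensions five and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

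\keywords{Navier-Stokes equations, weak solutions, energy equality, anomalous dissipation, discretely self-similar flows}
\subjclass[2020]{35Q30, 35D30, 35C06, 76D05}

\begin{abstract}
In dimensions $n\leq4$, every $H^1_0$ weak solution of the steady Navier-Stokes equations with a force in $H^{-1}$ satisfies the energy equality. We prove that this fails in every dimension $n\geq5$, and that the difference between the dissipation and the work of the force can be any real number. One sign gives solutions which satisfy the local energy inequality and dissipate energy anomalously. The other gives solutions with arbitrarily small forces which violate Leray's a priori bound. In dimension five the solutions are smooth except at one point. They are built on a discretely self-similar Euler flow made of nested spherical cells. A thin layer of excess total head pressure, passed from each cell to the next, carries a fixed energy flux through all scales.
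\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\Omega\subset\R^n$ be a bounded domain. This paper concerns the balance of energy for the steady Navier-Stokes system
\begin{equation}\label{NS}
-\Delta\Bu+(\Bu\cdot\nabla)\Bu+\nabla p=\Bf,\quad \div\Bu=0\quad\text{in }\Omega,\qquad \Bu=0\quad\text{on }\partial\Omega .
\end{equation}
Throughout, $H=\frac12|\Bu|^2+p$ denotes the total head pressure.

\subsection{Finite energy solutions}
Let $V$ be the closure of the divergence-free fields in $C_c^\infty(\Omega)$ under the norm $\|\nabla\Bu\|_{L^2}$. Given $\Bf\in H^{-1}(\Omega)$, a field $\Bu\in V$ is a \emph{weak solution} of \eqref{NS} if
\[
\int_\Omega(\nabla\Bu-\Bu\otimes\Bu):\nabla\Bphi\,dx=\langle\Bf,\Bphi\rangle
\]
for all divergence-free $\Bphi\in C_c^\infty(\Omega)$. In every dimension, Leray's method \cite{Leray} produces a weak solution with
\begin{equation}\label{eq:Leray}
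\|\nabla\Bu\|_{L^2}^2\leq\langle\Bf,\Bu\rangle,\qquad\text{and hence}\qquad \|\nabla\Bu\|_{L^2}\leq\|\Bf\|_{V'};
\end{equation}
see \cite[Chapter II]{Temam} and \cite[Chapter IX]{Galdi}. A weak solution in $L^4$ may be used as its own test function, which gives the \emph{energy equality}
\begin{equation}\label{eq:EE}
\int_\Omega|\nabla\Bu|^2\,dx=\langle\Bf,\Bu\rangle .
\end{equation}
By the Sobolev embedding, this covers all weak solutions if $n\leq4$. For $n\geq5$ it has been unknown, to our knowledge, whether every weak solution satisfies \eqref{eq:EE}, or even \eqref{eq:Leray}. This is the steady counterpart of the energy equality problem for Leray-Hopf solutions with forces in $L^2_tH^{-1}_x$.

The theory in high dimensions has developed around this gap. Partial regularity \cite{Struwe88} assumes a local energy inequality, and the regularity criterion of \cite{FR98} assumes at least $\Bu\in L^4$. Frehse and R\r{u}\v{z}i\v{c}ka \cite{FR94}, Struwe \cite{Struwe95}, Li and Yang \cite{LiYang}, and Wang and Yang \cite{WangYang} construct particular solutions which are regular. The unforced steady solutions obtained by convex integration \cite{Luo,CheskidovHou,Zhao} lie far below $H^1$.

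The closest negative results that we know are the following. Zhikov \cite{Zhikov} showed that the energy equality can fail for a linear scalar equation with a divergence-free drift, but the drift there is not square integrable. Cheskidov and Luo \cite{CheskidovLuo} constructed time-dependent flows with anomalous dissipation, with forces just outside $L^2_tH^{-1}_x$.

\subsection{Self-similar singularities and the energy equality}
The simplest candidates for singular solutions are $(-1)$-homogeneous. For $n\geq4$ they are trivial when there is no force \cite{Sverak,BGLWX}. They exist for arbitrarily large $(-3)$-homogeneous forces, by \cite{BGLWX2} for $4\leq n\leq16$ and by Gui, Liu, Wang, and Xie \cite{GLWX} in all higher dimensions; see also \cite{Ma}. For $n\geq5$ such solutions belong to $L^4_{\rm loc}$, so no energy is created or lost at the singular point. We use instead a stronger singularity, which is self-similar for the Euler equations. Our main result is the following.

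\begin{theorem}\label{thm:main}
Let $n\geq5$, let $\Omega\subset\R^n$ be a bounded domain, and let $m\in\R$. There are a force $\Bf\in H^{-1}(\Omega)$ and a weak solution $\Bu\in V$ of \eqref{NS}, with pressure $p\in L^1(\Omega)$, such that the following hold.
\begin{itemize}
\item[(i)] The energy balance is
\[
\int_\Omega|\nabla\Bu|^2\,dx=\langle\Bf,\Bu\rangle+m .
\]
\item[(ii)] $\Bu$, $p$, and $\Bf$ have compact support in $\Omega$, and they are smooth outside an affine subspace $\Sigma$ of dimension $n-5$. Moreover, $H\Bu\in L^1(\Omega)$, and there is a probability measure $\mu$ on $\Sigma\cap\Omega$ such that, for all $\varphi\in C_c^\infty(\Omega)$,
\begin{equation}\label{eq:local}
\int|\nabla\Bu|^2\varphi\,dx=\int\Big(\frac{|\Bu|^2}{2}\Delta\varphi+H\Bu\cdot\nabla\varphi\Big)dx+\langle\Bf,\varphi\Bu\rangle+m\int\varphi\,d\mu .
\end{equation}
\item[(iii)] If $|m|\leq1$, then $\|\nabla\Bu\|_{L^2}+\|\Bf\|_{H^{-1}}\leq C(\Omega)|m|^{1/3}$. If $m>0$ is small enough, then $\|\nabla\Bu\|_{L^2}>\|\Bf\|_{V'}$.
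\end{itemize}
\end{theorem}

\begin{remark}
Thus all weak solutions satisfy the energy equality if and only if $n\leq4$. Since the supports are compact, the examples also apply to $\R^n$ and to the torus. For $m>0$ the solution violates \eqref{eq:Leray}, so Leray's method gives a second solution for the same force. For $m<0$ it satisfies the local energy inequality, and the defect measure in the sense of Duchon and Robert \cite{DR} is nonzero. Regarded as a function of time, it is then a Leray-Hopf solution, with a time-independent force in $H^{-1}$, whose energy inequality is strict on every time interval.
\end{remark}

\begin{remark}
The force in Theorem \ref{thm:main} belongs to the natural class of Leray's theory, but it is singular on $\Sigma$. The theorem does not decide the energy equality, or the regularity of weak solutions, for smooth forces.
\end{remark}

\subsection{Main ideas of the proof}
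The essential case is $n=5$. Suppose that $|\Bu|$ is of size $r^{-\alpha}$ at distance $r$ from the origin. An annulus of radius $r$ then has Dirichlet energy $r^{3-2\alpha}$, and it can transmit an energy flux of size up to $r^{4-3\alpha}$. So there is room for a constant flux with finite energy if $\frac43<\alpha<\frac32$. We fix
\begin{equation}\label{eq:alpha}
\varepsilon=10^{-3},\qquad \alpha=\tfrac32-\varepsilon .
\end{equation}
The difficulty is that $\Bu\otimes\Bu$ is far from $L^2$. The force lies in $H^{-1}$ only if $\Bu$ solves the Euler equations very accurately. But for an Euler flow $H$ is constant along streamlines, and this obstructs the transport of energy across scales.

We start from an exact Euler flow $\BU$ of size $r^{-\alpha}$, made of nested spherical shells with closed meridional streamlines. Each shell is a five-dimensional relative of the spherical vortices with swirl of Hicks \cite{Hicks}, Prendergast \cite{Prendergast}, and Moffatt \cite{Moffatt}. On the sphere between two shells, $H$ vanishes while the speed is large away from the poles. A small change of $H$ there costs very little Dirichlet energy.

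Each shell is then used as a conveyor belt. Its outermost streamlines pick up an excess of $H$ along the inner sphere, carry it outward along the axis, and give it to the next shell along the outer sphere. This imitates the transport of heat along the separatrices of a cellular flow \cite{Childress}, except that the exchange is done by the force. The force removes from one side of a sphere exactly what it adds to the other. It is therefore a thin dipole layer, and is small in $H^{-1}$ (Lemma \ref{lem:force}).

The layers also displace the surrounding flow, and this effect is too large to be absorbed in the force. We correct it by solving one linearized equation on the whole chain of shells (Lemma \ref{lem:linear}). The correction has relative size almost $r^{1/2}$, so the remaining nonlinear errors are harmless.

\subsection{Organization of the paper}
Section \ref{sec:prelim} constructs the Euler flow and solves the linearized equation. Section \ref{sec:flux} adds the layers and estimates the resulting force. In Section \ref{sec:proof} we smooth and localize the flow and prove Theorem \ref{thm:main}.

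\section{Some preliminaries and a discretely self-similar Euler flow}\label{sec:prelim}

\subsection{Symmetric vector fields}
Write $x=(y,z)\in\R^4\times\R$, $\rho=|y|$, $r=|x|$, and $z=r\cos\vartheta$. Let $Jy=(-y_2,y_1,-y_4,y_3)$. For functions $g$ and $\gamma$ of $(\rho,z)$, set
\begin{equation}\label{eq:ansatz}
\Bv[g,\gamma]=(4g+\rho g_\rho)\Be_z-g_z\,y+\gamma Jy,\qquad \psi=\rho^4g,\qquad\Gamma=\rho^2\gamma .
\end{equation}
The meridional components of $\Bv=\Bv[g,\gamma]$ are $v_z=\rho^{-3}\psi_\rho$ and $v_\rho=-\rho^{-3}\psi_z$. Hence $\div\Bv=0$, $\Bv\cdot\nabla\psi=0$, and
\begin{equation}\label{eq:vort}
\partial_zv_\rho-\partial_\rho v_z=-\rho\,\Delta_7g,\qquad \Delta_7=\partial_\rho^2+\frac5\rho\partial_\rho+\partial_z^2 .
\end{equation}
The operator $\Delta_7$ is the Laplacian when functions of $(\rho,z)$ are regarded as functions on $\R^6\times\R$.

\begin{lemma}[Bernoulli form of the equations]\label{lem:Bernoulli}
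Let $g\in C^1$ and $\gamma,H\in C^0\cap W^{1,1}$ be functions of $(\rho,z)$ on an annulus in $\R^5$ centered at the origin. Assume $\Bv=\Bv[g,\gamma]\in W^{1,1}$, and let $p=H-\frac12|\Bv|^2$. Then
\begin{equation}\label{eq:Bernoulli}
\div(\Bv\otimes\Bv)+\nabla p=\nabla H-\rho^{-2}\big(\Delta_7g\,\nabla\psi+\Gamma\nabla\Gamma-(\Bv\cdot\nabla\Gamma)Jy\big),
\end{equation}
and on every sphere in the annulus,
\begin{equation}\label{eq:fluxformula}
\int_{\partial B_R}H\Bv\cdot\Be_r\,dS=2\pi^2\int_0^\pi H\,\partial_\vartheta\psi\,d\vartheta .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Bv'=v_\rho\Be_\rho+v_z\Be_z$. By \eqref{eq:vort}, $\Bv'\cdot\nabla\Bv'=\frac12\nabla|\Bv'|^2-\rho^{-2}\Delta_7g\,\nabla\psi$. The swirl alone contributes
\[
-\gamma^2y=\nabla\big(\tfrac12\rho^{-2}\Gamma^2\big)-\rho^{-2}\Gamma\nabla\Gamma .
\]
The two mixed terms add up to $(\Bv\cdot\nabla\gamma+2\gamma v_\rho/\rho)Jy=\rho^{-2}(\Bv\cdot\nabla\Gamma)Jy$. This proves \eqref{eq:Bernoulli}. Since $|S^3|=2\pi^2$, the flux of $\Bv$ through the cap $\{r=R,\ \vartheta\leq\vartheta_0\}$ is $2\pi^2\psi(R,\vartheta_0)$, which gives \eqref{eq:fluxformula}.
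\end{proof}

Suppose that $\Gamma=\kappa|\psi|^{1/2}$ and $H=h|\psi|^{1/2}$ in a region where $g$ has one sign. The right-hand side of \eqref{eq:Bernoulli} is then $\rho^{-2}(N(g)-\Delta_7g)\nabla\psi$, where
\begin{equation}\label{eq:N}
N(g)=\tfrac12\sgn(g)\big(h|g|^{-1/2}-\kappa^2\big).
\end{equation}
So the Euler equations reduce to $\Delta_7g=N(g)$, which has radial solutions.

\subsection{The chain of shells}

\begin{lemma}[One shell]\label{lem:shell}
There are $\Lambda>1$, $h_0,\kappa_0>0$, and $G\in C^1([1,\Lambda])$, positive and smooth in $(1,\Lambda)$, such that
\[
G''+\frac6rG'=\frac12\big(h_0G^{-1/2}-\kappa_0^2\big),\qquad G(1)=G(\Lambda)=0,
\]
and $G'(1)=-\Lambda^{\alpha+1}G'(\Lambda)>0$.
\end{lemma}

\begin{proof}
For $h\geq0$ and large $R$, consider the smooth system
\[
\dot q=P,\qquad \dot P=h-q-\frac{12qP}{r},\qquad \dot r=2q,\qquad (q,P,r)|_{\tau=0}=(0,1,R).
\]
As long as $q>0$, the function $G=q^2$ of $r$ satisfies $G'=P$ and $G''+6G'/r=\frac12(hG^{-1/2}-1)$.

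As $R\to\infty$, $q$ converges to $q_h(\tau)=h(1-\cos\tau)+\sin\tau$. The first positive zero of $q_h$ is $\tau_h=\pi+2\arctan h$, and $\dot q_h(\tau_h)=-1$. Hence, for $h$ in a compact interval and $R$ large, $q$ has a first positive zero $\tau_*$ which depends continuously on $h$, and $P(\tau_*)<0$. Define $\alpha(h,R)$ by
\[
|P(\tau_*)|=\big(r(\tau_*)/R\big)^{-\alpha(h,R)-1}.
\]
Since $\frac{d}{d\tau}(\frac12P^2-hq+\frac12q^2)=-12qP^2/r$, we have
\[
1-P(\tau_*)^2=24\int_0^{\tau_*}\frac{qP^2}{r}\,d\tau,\qquad \frac{r(\tau_*)}R-1=\frac2R\int_0^{\tau_*}q\,d\tau .
\]
Therefore
\[
\lim_{R\to\infty}\alpha(h,R)=\frac{6\int_0^{\tau_h}q_h\dot q_h^2\,d\tau}{\int_0^{\tau_h}q_h\,d\tau}-1 .
\]
This limit equals $1$ for $h=0$ and tends to infinity as $h\to\infty$. For a fixed large $R$, the intermediate value theorem gives $h>0$ with $\alpha(h,R)=\alpha$. It remains to replace $G(r)$ by $G(Rr)$.
\end{proof}

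For $j\in\mathbb Z$ let
\[
r_j=\Lambda^{-j},\qquad I_j=(r_j,r_{j-1}),\qquad \sigma_j=(-1)^j .
\]
We call the radii $r_j$ the \emph{nodes}. Extend $G$ to $(0,\infty)$ by
\[
G(r/\Lambda)=-\Lambda^\alpha G(r).
\]
By Lemma \ref{lem:shell}, $G\in C^1(0,\infty)$. On $I_j$ it has the sign $\sigma_j$ and solves $\Delta_7G=N(G)$, with the constants in \eqref{eq:N} equal to
\[
h_j=h_0r_j^{-3\alpha/2-2},\qquad \kappa_j=\kappa_0r_j^{-\alpha/2-1}.
\]
Thus $\BU=\Bv[G,\kappa_j|G|^{1/2}]$ is a discretely self-similar Euler flow of size $r^{-\alpha}$. Near the node $r=1$ the equation gives
\begin{equation}\label{eq:cusp}
|G''(r)|\leq C|r-1|^{-1/2},\qquad |G'''(r)|\leq C|r-1|^{-3/2}.
\end{equation}
In particular, $G'\in C^{1/2}_{\rm loc}$. From now on $C$ and $c$ denote positive constants independent of $j$.

\subsection{The linearized equation}
The potential $N'(G)$ is not integrable at the nodes. We remove this singularity by factoring out $G'$. Fix $d>0$ so small that $G'\neq0$ on
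\[
\mathcal N=\bigcup_{j}\{r:|r/r_j-1|\leq2d\}
\]
and $[1-2d,1+2d]\subset(\Lambda^{-1/2},\Lambda^{1/2})$. Choose a positive continuous function $a(r)$, smooth away from the nodes, with
\[
a=|G'|\ \text{ on }\mathcal N,\qquad a(r/\Lambda)=\Lambda^{\alpha+1}a(r).
\]
Away from the nodes, let $W=a^{-1}\Delta_7a-N'(G)$. Differentiating $\Delta_7G=N(G)$ shows that $W=6/r^2$ on $\mathcal N$. Hence $r^2W$ is bounded and periodic in $\log r$. Away from the nodes,
\begin{equation}\label{eq:L}
\big(\Delta_7-N'(G)\big)(a\xi)=a\mathcal L\xi,\qquad \mathcal L\xi:=a^{-2}\div_{\R^7}(a^2\nabla\xi)+W\xi .
\end{equation}

\begin{lemma}[Weighted estimate]\label{lem:linear}
Let $0<\nu<\nu_0$. Let $F(\rho,z)$ be measurable, with $F=0$ for $r\geq1$ and $|F|\leq Cr^{\nu_0-1}$. Then $\mathcal L\xi=F$ has a weak solution $\xi(\rho,z)\in C^1(\R^7\setminus\{0\})$ such that
\[
|\xi|+r|\nabla\xi|\leq Cr^{1+\nu}\qquad\text{for }r\leq1 .
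\]
\end{lemma}

\begin{proof}
We are free to increase $\nu$ slightly. Put $t=\log r$ and $\xi=r^{1+\nu}w$. The function $A=r^{2\alpha+2}a^2$ is positive, periodic in $t$, and of class $C^{1/2}$. On $\R\times S^6$ the equation becomes
\begin{equation}\label{eq:cyl}
(\partial_t+4-2\alpha+\nu)\big[A(\partial_t+1+\nu)w\big]+A\Delta_{S^6}w+Ar^2Ww=Ar^{1-\nu}F .
\end{equation}
The right-hand side belongs to $L^2\cap L^\infty$. The coefficients depend only on $t$, so we can expand in spherical harmonics.

If $L$ is large, the bilinear form of \eqref{eq:cyl} is coercive on the subspace of $H^1(\R\times S^6)$ generated by the harmonics of degree at least $L$, uniformly for $0<\nu<\nu_0$. The Lax-Milgram theorem solves this part of the equation.

Each of the finitely many remaining components is a first-order system for $(w,A(\partial_t+1+\nu)w)$. Its matrix has the form $M(t)-\nu I$, where $M$ is bounded, periodic, and independent of $\nu$. Except for finitely many $\nu$, none of these systems has a Floquet multiplier of modulus one. Each then has a Green's function bounded by $Ce^{-c|t-t'|}$ (see \cite{Coppel}), and hence a solution in $H^1(\R)$.

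We obtain a weak solution $w\in H^1(\R\times S^6)$. Averaging over $O(6)$ makes it a function of $(\rho,z)$. For a divergence-form elliptic equation with H\"older continuous leading coefficients and bounded lower-order coefficients, the interior $C^1$ norm of a solution is bounded by its $L^2$ norm and the $L^\infty$ norm of the right-hand side \cite[Sections 8.6 and 8.11]{GT}. Applied on pieces of unit length, this shows that $w$ and $\nabla w$ are bounded.
\end{proof}

\section{An approximate Euler flow with constant energy flux}\label{sec:flux}

\subsection{The layers and the corrected flow}
Fix a smooth function $\chi(\vartheta)$ with $\chi=1$ for $\vartheta\leq\pi/3$ and $\chi=0$ for $\vartheta\geq2\pi/3$. Fix $\beta\in C_c^\infty((1,2))$ with $\int\beta=(2\pi^2)^{-1}$. For $j\geq1$ set
\[
\delta_j=r_j^{30\varepsilon},\qquad \ell_j=\delta_jr_j^{4-\alpha},\qquad \beta_j(t)=\ell_j^{-1}\beta(t/\ell_j),
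\]
and
\begin{equation}\label{eq:b}
b_j(t)=\int_{-\infty}^t\big(\sigma_j\beta_j(\sigma_j\tau)+\sigma_{j+1}\beta_{j+1}(\sigma_{j+1}\tau)\big)\,d\tau .
\end{equation}
Since $\sigma_j+\sigma_{j+1}=0$, the function $b_j$ has compact support. This expresses that one shell receives what its neighbor gives.

We work on the annuli
\[
\mathcal A_j=\{\Lambda^{-1/2}\leq r/r_j\leq\Lambda^{1/2}\},
\]
each of which contains exactly one node. The \emph{normalized variables} on $\mathcal A_j$ are obtained by dividing
\begin{center}
\begin{tabular}{c|c|c|c|c|c}
quantity & $x,\ \xi$ & $G,\ g,\ \Bv$ & $\psi$ & $H,\ p$ & $b_j$\\ \hline
by & $r_j$ & $r_j^{-\alpha}$ & $r_j^{4-\alpha}$ & $r_j^{-2\alpha}$ & $r_j^{4-3\alpha}$
\end{tabular}
\end{center}
and by scaling all other quantities accordingly. In these variables $\mathcal A_j$ becomes $\mathcal A_0$, $G$ becomes $\sigma_jG$, and
\begin{equation}\label{eq:bbound}
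\supp b_j\subset[-2\delta_j,2\delta_j],\qquad |b_j^{(k)}|\leq Cr_j^{\frac12-3\varepsilon}\delta_j^{-k}\quad(0\leq k\leq3).
\end{equation}

Let $S=\rho^2\chi\,b_j''(\rho^4G)$ on $\mathcal A_j$ for $j\geq1$, and $S=0$ elsewhere. By \eqref{eq:bbound}, $|S/a|\leq Cr^{-1+\frac12-63\varepsilon}$. Lemma \ref{lem:linear} with $\nu=\frac12-64\varepsilon$ gives a solution of
\begin{equation}\label{eq:xi}
a\mathcal L\xi=S .
\end{equation}
Put $\eta_j=r_j^{\frac12-64\varepsilon}$. In normalized variables,
\begin{equation}\label{eq:xibound}
|\xi|+|\nabla\xi|\leq C\eta_j,\qquad |\Delta_7\xi|\leq C\eta_j|r-1|^{-1/2},
\end{equation}
where the second bound follows from \eqref{eq:xi} and \eqref{eq:cusp}.

The linear correction to $G$ is $a\xi$. Near the nodes we implement it as a displacement, so that the singularities of $G''$ move with the zero set. Choose a smooth cutoff $\theta(r)=\theta(r/\Lambda)$, supported in the interior of $\mathcal N$ and equal to $1$ where $|r/r_j-1|\leq d$. Define
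\[
\xi_1=\theta\sgn(G')\,\xi,\qquad \xi_2=(1-\theta)a\xi,\qquad s=r+\xi_1,
\]
\begin{equation}\label{eq:g}
g=G(s)+\xi_2,\qquad \psi=\rho^4g .
\end{equation}
Then $G'\xi_1+\xi_2=a\xi$, and $\xi_1,\xi_2$ also satisfy \eqref{eq:xibound}. We consider only $j\geq j_0$, with $j_0$ large. Then $\frac12\leq\partial_rs\leq2$, the function $g$ has the sign of $G(s)$, and in normalized variables
\begin{equation}\label{eq:nondeg}
|g-G|\leq C\eta_j,\qquad |g|\geq c|s-1| .
\end{equation}

On $\mathcal A_j$, let $(h,\kappa)=(h_j,\kappa_j)$ where $\sigma_jg>0$, and $(h,\kappa)=(h_{j+1},\kappa_{j+1})$ elsewhere. Define $N$ by \eqref{eq:N}, and set
\begin{equation}\label{eq:vH}
\gamma=\kappa|g|^{1/2},\quad \Bv=\Bv[g,\gamma],\quad H=h|\psi|^{1/2}+\chi\,b_j'(\psi),\quad p=H-\tfrac12|\Bv|^2 .
\end{equation}
For $r\in I_j\setminus\mathcal N$, the definitions on $\mathcal A_j$ and on $\mathcal A_{j-1}$ both give
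\begin{equation}\label{eq:Hmid}
H=h_j|\psi|^{1/2}+\sigma_j\chi\,\beta_j(|\psi|).
\end{equation}
So $\Bv$, $H$, and $p$ are well defined and continuous in a punctured ball. Finally, let
\[
\mathcal E=\Delta_7g-N(g)-\rho^2\chi\,b_j''(\psi)\qquad\text{on }\mathcal A_j .
\]

\subsection{Estimates for the force}
All Lebesgue norms below are taken in $\R^5$.

\begin{lemma}[Error of the corrected flow]\label{lem:error}
In normalized variables on $\mathcal A_j$, for every $1\leq q<2$,
\begin{equation}\label{eq:W1q}
\|\Bv\|_{L^\infty}+\|H\|_{L^\infty}\leq C,\qquad \|\nabla\Bv\|_{L^q}+\|\nabla\gamma\|_{L^q}+\|\nabla H\|_{L^q}\leq C_q,
\end{equation}
and
\begin{equation}\label{eq:Ebound}
\|\mathcal E\|_{L^{10/7}}\leq Cr_j^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Write $\eta=\eta_j$. The chain rule gives
\begin{equation}\label{eq:Dg}
\Delta_7g=G''(s)|\nabla s|^2+G'(s)\Big(\frac6r+\Delta_7\xi_1\Big)+\Delta_7\xi_2 .
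\end{equation}

{\it Step 1. Away from the node.} Where $|r-1|\geq d$, the function $G$ is smooth and bounded away from zero. Taylor's formula, \eqref{eq:xibound}, \eqref{eq:L}, and \eqref{eq:xi} give
\[
\Delta_7g-N(g)=\big(\Delta_7-N'(G)\big)(G'\xi_1+\xi_2)+O(\eta^2)=S+O(\eta^2).
\]

{\it Step 2. Near the node.} Where $|r-1|<d$, we have $g=G(s)$, and therefore $N(g)=G''(s)+6G'(s)/s$. By \eqref{eq:Dg},
\[
\Delta_7g-N(g)=G''(s)\big(2\partial_r\xi_1+|\nabla\xi_1|^2\big)+G'(s)\Big(\Delta_7\xi_1+\frac{6\xi_1}{rs}\Big).
\]
In this region \eqref{eq:xi} reads
\[
S=2G''(r)\partial_r\xi_1+G'(r)\Big(\Delta_7\xi_1+\frac{6\xi_1}{r^2}\Big).
\]
We subtract, and use $|s-r|\leq C\eta$ and $G'\in C^{1/2}$, to obtain
\begin{align*}
|\Delta_7g-N(g)-S|\leq{}&C\eta\,|G''(s)-G''(r)|\\
&+C\eta^2|s-1|^{-1/2}+C\eta^{3/2}|r-1|^{-1/2}.
\end{align*}
We integrate along each ray from the origin, on which $r\mapsto s$ is bi-Lipschitz. Let $C_1$ be a large constant. On the interval $|r-1|\leq C_1\eta$, each of $G''(s)$ and $G''(r)$ has $L^{10/7}$ norm at most $C\eta^{\frac7{10}-\frac12}=C\eta^{1/5}$. Outside this interval, \eqref{eq:cusp} gives $|G''(s)-G''(r)|\leq C\eta|r-1|^{-3/2}$, whose norm is again at most $C\eta^{1/5}$. Together with Step 1, this yields
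\[
\|\Delta_7g-N(g)-S\|_{L^{10/7}}\leq C\eta^{6/5}.
\]

{\it Step 3. Conclusion.} By \eqref{eq:bbound} and \eqref{eq:nondeg},
\[
|S-\rho^2\chi\,b_j''(\psi)|\leq Cr_j^{\frac12-93\varepsilon}\eta=Cr_j^{1-157\varepsilon}.
\]
Both $\frac65(\frac12-64\varepsilon)$ and $1-157\varepsilon$ exceed $\frac12$, so \eqref{eq:Ebound} follows.

The $L^\infty$ bounds in \eqref{eq:W1q} hold because $g$ is bounded in $C^1$. From \eqref{eq:Dg}, \eqref{eq:nondeg}, and \eqref{eq:bbound},
\[
|\Delta_7g|+|\nabla\gamma|+|\nabla H|\leq C\big(|s-1|^{-1/2}+|r-1|^{-1/2}\big),
\]
and the right-hand side is bounded in $L^q$ for $q<2$. By \eqref{eq:vort}, the antisymmetric part of $\nabla\Bv$ is bounded in $L^q$. The axis contributes nothing to this distribution, since $\Bv$ is bounded and the axis has codimension four. The same bounds hold on the two adjacent annuli, and $\div\Bv=0$. The interior Calder\'on-Zygmund estimate now bounds $\nabla\Bv$ in $L^q$.
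\end{proof}

\begin{lemma}[The force]\label{lem:force}
In the original variables,
\[
\div(\Bv\otimes\Bv)+\nabla p=\Bf_j+\div F_j\qquad\text{on }\mathcal A_j,
\]
where $F_j$ vanishes near $\partial\mathcal A_j$ and
\begin{equation}\label{eq:force}
\|\Bf_j\|_{L^{10/7}(\mathcal A_j)}+\|F_j\|_{L^2(\mathcal A_j)}\leq Cr_j^{2\varepsilon}.
\end{equation}
\end{lemma}

\begin{proof}
In passing from the normalized to the original variables, both norms in \eqref{eq:force} are multiplied by $r_j^{\frac52-2\alpha}=r_j^{-\frac12+2\varepsilon}$. So it suffices to bound them by $Cr_j^{1/2}$ in normalized variables.

On $\mathcal A_j$, $\Gamma$ is a function of $\psi$, and hence $\Bv\cdot\nabla\Gamma=0$. By Lemma \ref{lem:Bernoulli} and \eqref{eq:vH},
\begin{equation}\label{eq:residual}
\div(\Bv\otimes\Bv)+\nabla p=b_j'(\psi)\nabla\chi-\mathcal E\,\rho^{-2}\nabla\psi .
\end{equation}
As $\rho^{-2}\nabla\psi$ is bounded, \eqref{eq:Ebound} handles the last term.

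The first term is supported in
\[
D=\{\pi/3\leq\vartheta\leq2\pi/3,\ |\psi|\leq2\delta_j\}.
\]
By \eqref{eq:nondeg} and $\eta_j\leq\delta_j$, we have $|r-1|\leq C\delta_j$ on $D$. Hence $|D|\leq C\delta_j$, and $|\partial_r\psi|\geq c$ on $D$ because $G'(1)\neq0$. Since $\partial_r\psi=-\rho^3\Bv\cdot\Be_\vartheta$, we also have $|\nabla\partial_r\psi|\leq C(1+|\nabla\Bv|)$ there. Let $T=(\partial_r\psi)^{-1}\nabla\chi\otimes\Be_r$ and $F_j=b_j(\psi)T$. Then
\[
b_j'(\psi)\nabla\chi=\div F_j-b_j(\psi)\div T .
\]
By \eqref{eq:bbound}, $\|F_j\|_{L^2}\leq Cr_j^{\frac12-3\varepsilon}\delta_j^{1/2}\leq Cr_j^{1/2}$. H\"older's inequality and \eqref{eq:W1q} with $q=\frac53$ give
\[
\|b_j(\psi)\div T\|_{L^{10/7}}\leq Cr_j^{\frac12-3\varepsilon}|D|^{\frac7{10}-\frac35}\leq Cr_j^{\frac12-3\varepsilon}\delta_j^{1/10}=Cr_j^{1/2}. \qedhere
\]
\end{proof}

\subsection{The energy flux}

\begin{lemma}[Constant flux]\label{lem:flux}
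For all large $j$ and all $R\in I_j\setminus\mathcal N$,
\[
\int_{\partial B_R}H\Bv\cdot\Be_r\,dS=1 .
\]
\end{lemma}

\begin{proof}
We insert \eqref{eq:Hmid} into \eqref{eq:fluxformula}. The term $h_j|\psi|^{1/2}$ contributes nothing, because $\psi=0$ at both poles. On $\partial B_R$ we have $\sigma_j\psi=|\psi|$. So, after an integration by parts, the other term contributes
\[
2\pi^2\int_0^\pi\chi\,\beta_j(|\psi|)\,\partial_\vartheta|\psi|\,d\vartheta
=-2\pi^2\int_0^\pi\chi'(\vartheta)\int_0^{|\psi|}\beta_j(t)\,dt\,d\vartheta .
\]
On the support of $\chi'$ we have $|\psi|\geq cr_j^{4-\alpha}>2\ell_j$. The inner integral therefore equals $(2\pi^2)^{-1}$, and $-\int_0^\pi\chi'\,d\vartheta=1$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The field $\Bv$ just fails to be in $H^1$ at the nodes. Smoothing it on very small scales repairs this and gives the following statement about the convective term alone.

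\begin{pro}[A point source of energy]\label{pro:source}
There are a divergence-free field $\Bu\in H^1(\R^5)$ and a function $P$, both of bounded support and smooth away from the origin, such that $|\Bu|^2+|P|\leq C|x|^{-2\alpha}$ and
\[
\BN:=\div(\Bu\otimes\Bu)+\nabla P\in H^{-1}(\R^5).
\]
Moreover, with $K=\frac12|\Bu|^2+P$,
\begin{equation}\label{eq:source}
\langle\BN,\varphi\Bu\rangle=-\int K\Bu\cdot\nabla\varphi\,dx-\varphi(0)\qquad\text{for all }\varphi\in C_c^\infty(\R^5).
\end{equation}
\end{pro}

\begin{proof}
{\it Step 1. Smoothing.} Choose $\zeta\in C_c^\infty((\Lambda^{-1},\Lambda))$ such that the functions $\zeta_j=\zeta(r/r_j)$, $j\in\mathbb Z$, add up to $1$. Let $j_1>j_0$ be large. For $j\geq j_1$ put $\Bv_j=\Bv[\zeta_jg,\zeta_j\gamma]$, and let $\Bu_j$ be the standard mollification of $\Bv_j$ at the scale $r_j^2$. Set
\[
\Bu=\sum_{j\geq j_1}\Bu_j,\qquad \tilde\Bv=\sum_{j\geq j_1}\Bv_j,\qquad \tilde p=\sum_{j\geq j_1}\zeta_jp .
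\]
The supports in these sums have bounded overlap. The field $\Bu$ is divergence free and smooth away from $0$, and $(\tilde\Bv,\tilde p)=(\Bv,p)$ for $r\leq r_{j_1}$. Since $\tilde p$ is continuous away from $0$, we can choose $P\in C^\infty(\R^5\setminus\{0\})$, of bounded support, with $|P-\tilde p|\leq1$.

In normalized variables, $\Bv_j$ is bounded in $L^\infty\cap W^{1,q}$ for every $q<2$ by \eqref{eq:W1q}, and the mollification scale is $r_j$. Therefore, in these variables,
\begin{equation}\label{eq:moll}
\|\Bu_j-\Bv_j\|_{L^1}\leq Cr_j,\qquad \|\Bu_j-\Bv_j\|_{L^2}\leq Cr_j^{1/2},
\end{equation}
and, for $q$ close enough to $2$,
\[
\|\nabla\Bu_j\|_{L^2}\leq C_q\,r_j^{-5(\frac1q-\frac12)}\leq Cr_j^{-\varepsilon/2}.
\]
In the original variables the last norm is multiplied by $r_j^{\frac32-\alpha}=r_j^\varepsilon$. It is then summable, so $\Bu\in H^1(\R^5)$. The pointwise bounds on $\Bu$ and $P$ follow from \eqref{eq:W1q}.

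{\it Step 2. The convective term is in $H^{-1}$.} By \eqref{eq:moll}, in the original variables,
\[
\|\Bu\otimes\Bu-\tilde\Bv\otimes\tilde\Bv\|_{L^2(\mathcal A_j)}\leq Cr_j^{\frac52-2\alpha}r_j^{1/2}=Cr_j^{2\varepsilon}.
\]
Also $P-\tilde p\in L^2$, and all the fields are bounded outside any neighborhood of the origin. The bounds in Lemma \ref{lem:force} are summable in $j$, and $L^{10/7}(\R^5)\subset H^{-1}(\R^5)$. Hence $\BN$ agrees in $\R^5\setminus\{0\}$ with an element of $H^{-1}(\R^5)$.

Let $\Theta(r)$ be a smooth function, equal to $1$ for $r\leq1$ and to $0$ for $r\geq\Lambda$, with $\Theta'$ supported in $I_0\setminus\mathcal N$. Put $\Theta_j=\Theta(r/r_j)$. Then $\Theta_j\to0$ in $H^1(\R^5)$, and
\[
\int(|\Bu|^2+|P|)(\Theta_j+|\nabla\Theta_j|)\,dx\leq Cr_j^{4-2\alpha}\to0 .
\]
So the two distributions agree across the origin as well.

{\it Step 3. The energy identity.} Since $\Bu/|x|\in L^2$, the smooth fields $(1-\Theta_j)\varphi\Bu$ converge to $\varphi\Bu$ in $H^1$. Away from the origin, $\BN\cdot\Bu=\div(K\Bu)$, and $K\Bu\in L^1$ because $3\alpha<5$. Therefore
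\[
\langle\BN,\varphi\Bu\rangle=-\int K\Bu\cdot\nabla\varphi\,dx+\lim_{j\to\infty}\int\varphi\,K\Bu\cdot\nabla\Theta_j\,dx .
\]
In the last integral, replacing $\varphi$ by $\varphi(0)$ causes an error $O(r_j^{5-3\alpha})$. By \eqref{eq:moll} and $|P-\tilde p|\leq1$, replacing $K\Bu$ by $H\Bv$ causes an error $O(r_j^{5-3\alpha}+r_j^{4-\alpha})$. Both errors tend to zero. Finally, Lemma \ref{lem:flux} gives $\int H\Bv\cdot\nabla\Theta_j\,dx=-1$. This proves \eqref{eq:source}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
{\it Step 1. Higher dimensions.} Let $\Bu$, $P$, $K$, and $\BN$ be as in Proposition \ref{pro:source}. If $n=5$, set $(\Bu_*,p_*)=(\Bu,P)$. If $n\geq6$, write $x=(x',x'')\in\R^5\times\R^{n-5}$, fix a nonzero $\phi\in C_c^\infty(\R^{n-5})$ with $\phi\geq0$, and set
\[
\Bu_*=\phi(x'')\big(\Bu(x'),0\big),\qquad p_*=\phi(x'')^2P(x').
\]
Then $\Bu_*\in H^1(\R^n)$ is divergence free, and
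\[
\BN_*:=\div(\Bu_*\otimes\Bu_*)+\nabla p_*=\big(\phi^2\BN,\ P\,\nabla(\phi^2)\big).
\]
Since $2\alpha\cdot\frac{10}7<5$, we have $P\in L^{10/7}(\R^5)\subset H^{-1}(\R^5)$. Thus $\BN_*\in H^{-1}(\R^n)$. Let $H_*=\frac12|\Bu_*|^2+p_*$. Applying \eqref{eq:source} for each $x''$ and integrating, we obtain
\begin{equation}\label{eq:sourcen}
\langle\BN_*,\varphi\Bu_*\rangle=-\int H_*\Bu_*\cdot\nabla\varphi\,dx-\int\varphi\,d\mu,
\end{equation}
where $\mu$ is the measure $\phi^3dx''$ on $\{x'=0\}$. For $n=5$ the same identity holds with $\mu=\delta_0$.

An identity of this form is preserved by translations, by dilations of the variable $x$, and by $(\Bu_*,p_*)\mapsto(\lambda\Bu_*,\lambda^2p_*)$. The last operation multiplies $\mu$ by $\lambda^3$. We may therefore assume that the supports are compact in $\Omega$ and that $\mu$ is a probability measure. By mollification, $\Bu_*\in V$.

{\it Step 2. The solution.} Given $m\in\R$, let $\lambda$ be its real cube root, and set
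\[
\Bu=\lambda\Bu_*,\qquad p=\lambda^2p_*,\qquad \Bf=-\lambda\Delta\Bu_*+\lambda^2\BN_*\in H^{-1}(\Omega).
\]
Then $\Bu$ is a weak solution of \eqref{NS}, with the smoothness and support stated in (ii). Since
\[
\langle-\Delta\Bu,\varphi\Bu\rangle=\int|\nabla\Bu|^2\varphi\,dx-\frac12\int|\Bu|^2\Delta\varphi\,dx,
\]
the identity \eqref{eq:sourcen} gives \eqref{eq:local}. Taking $\varphi=1$ near the supports of $\Bu_*$, $p_*$, and $\mu$ gives (i).

The first estimate in (iii) is immediate from the definitions. For the second, let $\Bw\in V$ represent $\BN_*$, that is, $\int\nabla\Bw:\nabla\Bphi\,dx=\langle\BN_*,\Bphi\rangle$ for all $\Bphi\in V$. Then $\Bf$ is represented by $\lambda\Bu_*+\lambda^2\Bw$. Since $\langle\BN_*,\Bu_*\rangle=-1$,
\[
\|\Bf\|_{V'}^2=\|\nabla\Bu\|_{L^2}^2-2\lambda^3+\lambda^4\|\nabla\Bw\|_{L^2}^2 .
\]
For small $\lambda>0$ this is less than $\|\nabla\Bu\|_{L^2}^2$, and the proof is complete.
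\end{proof}

\end{document}
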